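\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\test}{\mathcal{C}_c^\infty}

\title{A short proof of well-posedness and exponential convergence\\
for the integrate-and-fire model with superlinear drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the integrate-and-fire model with superlinear drift, the membrane potential reaches $+\infty$ in finite time and restarts from $0$. Perthame, Rieutord and Salort proved that the associated Fokker-Planck equation is well posed in $L^1$, and that its solutions converge exponentially fast to the stationary state $u_\infty$ in a weighted $L^1$ norm. We give a short proof of both theorems, under weaker assumptions on the drift. It rests on one entropy inequality, written for the ratio $u/u_\infty$ truncated to $[0,1]$. The sign in this inequality gives uniqueness and, through the Hille-Yosida theorem, existence. Its dissipation term gives convergence. No approximate equation, regularization or Doeblin lower bound is needed.
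\end{abstract}

\tableofcontents

\section{Introduction}

Integrate-and-fire (I\&F) models describe a population of neurons by the probability density $u(t,x)$ of their membrane potential $x$. When the drift $h$ is quadratic or exponential, as in \cite{BL,BG}, no firing threshold has to be prescribed, since the potential blows up by itself. For independent neurons which are reset to $0$ after each blow-up, Perthame, Rieutord and Salort \cite{PRS} introduced the equation
\begin{equation}\label{eq:FP}
\left\{\begin{aligned}
&\partial_t u+\partial_x\big(h(x)u\big)-\partial_x^2u=N(t)\,\delta_0(x),\qquad t\geq0,\ x\in\R,\\
&N(t)=\text{flux of $u(t)$ at }+\infty,\\
&u(0,\cdot)=u_0\in L^1(\R).
\end{aligned}\right.
\end{equation}
The second line says that all the mass which leaves is re-injected, and it is imposed in the form of mass conservation. Our purpose is to give a simpler proof of the two main theorems of \cite{PRS}, on well-posedness and on long time behavior.

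\subsection{Motivations}

In \cite{PRS}, a solution is obtained as a weak limit of problems with a truncated drift and an absorption term, whose stationary states have to be analyzed as well. Uniqueness follows from mollification and a commutator estimate. Convergence follows from the Doeblin-Harris method \cite{HM,CM}, which requires a lower bound on the activity and then a pointwise lower bound on $u$, obtained from a heat kernel. The sequel \cite{PRS2} treats connected neurons in $L^2(u_\infty^{-1})$. Its convergence theorem uses a Poincar\'e inequality for $u_\infty$, which excludes the quadratic drift.

We work instead with the generator $A$ of Eq.~\eqref{eq:FP} on its maximal domain, and we prove
\[
\int_\R z\,Au\,dx\leq-\int_\R(z')^2u_\infty\,dx,\qquad z=\min\big((u/u_\infty)_+,1\big).
\]
This inequality shows that $A$ is dissipative. Existence follows because the test functions and the single function $u_\infty$ already produce a dense range. Uniqueness follows because the Laplace transform of a weak solution lies in the maximal domain. For convergence, the point is that the corresponding entropy is at most $\frac12$ for \emph{every} probability density. Therefore $z$ is nearly constant on a large interval at most times, and mass conservation forces it to be close to $1$ there.

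Several ingredients are known. Semigroups for one-dimensional diffusions with instantaneous return from a boundary go back to Feller \cite{F52,F54}, see \cite{Kunze} for unbounded domains in higher dimension. Combining dissipativity with a dense range is the method of Lumer and Phillips \cite{LP}. Our inequality is an instance of the relative entropy principle \cite{MMP}, which was used for I\&F models in \cite{CCP} and for Eq.~\eqref{eq:FP} in \cite{PRS}. Using a local inequality and a sup bound in place of a spectral gap is the idea behind weak Poincar\'e inequalities \cite{RW}, and truncations and slowly growing entropies are used for total variation estimates in \cite{CG}. From \cite{PRS} we take the notion of solution, the formula for $u_\infty$, the idea of integrating the flux in time, and the Lyapunov function at $-\infty$. Everything is proved below, apart from textbook facts such as the Hille-Yosida theorem.

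\subsection{Assumptions}

The drift $h\in\Cc^1(\R)$ satisfies the following two conditions throughout.

\smallskip\noindent\textbf{At $-\infty$:} there are $x_0\leq0$ and $h_0\in\R$ such that
\begin{equation}\label{as:minus}
h(x)=-x+h_0\qquad\text{for } x\leq x_0.
\end{equation}
\textbf{At $+\infty$:} there is $x_1\geq0$ such that
\begin{equation}\label{as:plus}
h\text{ is positive and non-decreasing on }[x_1,\infty),\qquad\int_{x_1}^\infty\frac{dx}{h(x)}<\infty.
\end{equation}
In \cite{PRS} it is also assumed that $h'>0$ on $[x_1,\infty)$ and that $h(x)\sup_{y\geq x}h'(y)^2/h(y)^4$ is integrable there. We do not need these conditions.

We write $\R^+=[0,\infty)$, $s_+=\max(s,0)$ and
\[
\Hh(x)=\int_0^xh(y)\,dy,\qquad L\psi=\psi''+h\psi',\qquad\|f\|_E=\int_\R\big(1+(-x)_+\big)|f|\,dx.
\]
We denote by $E$ the space of functions with $\|f\|_E<\infty$, and by $C$ any constant which depends only on~$h$.

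\subsection{Main results}

The first result contains \cite[Theorem 1.1]{PRS}. Weak solutions are those of Definition~\ref{def:weak}.

\begin{theorem}[Well-posedness in $L^1$]\label{th:wp}
Assume \eqref{as:minus} and \eqref{as:plus}. For every $u_0\in L^1(\R)$, Eq.~\eqref{eq:FP} has exactly one weak solution $(u,N)$. It satisfies $u\in\Cc^0(\R^+;L^1(\R))$ and $\|u(t)\|_1\leq\|u_0\|_1$ for all $t\geq0$. Moreover, for all $T\geq0$ and with $U_T=\int_0^Tu(t)\,dt$,
\begin{equation}\label{eq:bounds}
\int_0^T|N(t)|\,dt+\Big\|\int_0^T|h\,u(t)|\,dt\Big\|_\infty+\|U_T\|_{W^{1,\infty}(\R)}\leq C(1+T)\|u_0\|_1.
\end{equation}
\end{theorem}

Existence is proved in Section~\ref{sec:exist} and uniqueness in Section~\ref{sec:unique}. The second result contains \cite[Theorem 1.3]{PRS}. The stationary state $u_\infty$ is given by \eqref{eq:uinfty}.

\begin{theorem}[Exponential convergence]\label{th:conv}
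Assume \eqref{as:minus} and \eqref{as:plus}. There are $M,\lambda>0$, depending only on $h$, such that for every probability density $u_0$ the solution of Eq.~\eqref{eq:FP} satisfies
\[
\forall t\geq0,\qquad\|u(t)-u_\infty\|_E\leq Me^{-\lambda t}\|u_0-u_\infty\|_E\leq+\infty.
\]
\end{theorem}

Its proof is given in Section~\ref{sec:long}.

\section{Existence of a weak solution}\label{sec:exist}

We first recall the notion of solution and the stationary state. Then we define the generator, prove the entropy inequality, and deduce existence.

\subsection{Weak solutions}

\begin{definition}[{\cite[Definition 2.1]{PRS}}]\label{def:weak}
A pair $(u,N)\in L^\infty(\R^+;L^1(\R))\times L^1_{loc}(\R^+)$ is a weak solution of Eq.~\eqref{eq:FP} if $\int_\R u(t)\,dx=\int_\R u_0\,dx$ for a.e.\ $t\geq0$ and, for all $\varphi\in\test(\R^+\times\R)$,
\begin{equation}\label{eq:weak}
-\int_0^\infty\!\!\int_\R u\,(\partial_t\varphi+L\varphi)\,dx\,dt=\int_0^\infty N(t)\varphi(t,0)\,dt+\int_\R u_0(x)\varphi(0,x)\,dx.
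\end{equation}
\end{definition}

\subsection{The stationary state}

Consider the positive continuous function
\[
m(x)=e^{\Hh(x)}\int_x^\infty e^{-\Hh(y)}\,dy.
\]
For $y\geq x\geq x_1$ we have $\Hh(y)-\Hh(x)\geq h(x)(y-x)$, so that $m\leq1/h$ on $[x_1,\infty)$. As $x\to-\infty$, l'Hospital's rule and $(e^{-\Hh}/h)'=-e^{-\Hh}(1+h'/h^2)$ give $h(x)m(x)\to1$. Therefore
\begin{equation}\label{eq:m}
m,\ hm\in L^\infty(\R),\qquad\int_0^\infty m\,dx<\infty,\qquad\int_{-\infty}^0m\,dx=\infty.
\end{equation}
The stationary state is
\begin{equation}\label{eq:uinfty}
u_\infty(x)=N_\infty e^{\Hh(x)}\int_{x_+}^\infty e^{-\Hh(y)}\,dy,\qquad\text{and it satisfies}\qquad hu_\infty-u_\infty'=N_\infty\ind_{x>0}.
\end{equation}
It is positive and locally Lipschitz, it equals $N_\infty m$ on $\R^+$, and it has Gaussian decay at $-\infty$. Hence $u_\infty\in E$, and we choose $N_\infty>0$ so that $\int_\R u_\infty\,dx=1$.

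\subsection{The generator and the entropy inequality}

Let $D$ be the space of functions $u\in L^1(\R)$ for which there are $f\in L^1(\R)$ and $n\in\R$ with
\begin{equation}\label{eq:D}
\int_\R f\,dx=0\qquad\text{and}\qquad\int_\R f\psi\,dx=\int_\R u\,L\psi\,dx+n\,\psi(0)\quad\forall\psi\in\test(\R).
\end{equation}
The second condition means $f=u''-(hu)'+n\delta_0$. Since $\delta_0\notin L^1$, the pair $(f,n)$ is determined by $u$, and we set $Au=f$ and $\Nn u=n$. We have $\test(\R)\subset D$, with $n=0$, and $u_\infty\in D$, with $Au_\infty=0$ and $n=N_\infty$.

The condition at infinity is contained in this definition, as the next lemma shows.

\begin{lemma}[The flux]\label{lem:flux}
Let $u\in D$ and $F(x)=\int_{-\infty}^xAu\,dy$. Then $u$ is Lipschitz continuous and
\begin{gather}
hu-u'=(\Nn u)\ind_{x>0}-F,\qquad\lim_{x\to+\infty}\frac{u(x)}{m(x)}=\Nn u,\label{eq:flux}\\
|\Nn u|+\|u/m\|_\infty+\|u'\|_\infty\leq C\big(\|u\|_1+\|Au\|_1\big).\label{eq:graph}
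\end{gather}
In particular, $u\geq0$ implies $\Nn u\geq0$.
\end{lemma}

\begin{proof}
Notice that $F(\pm\infty)=0$. By \eqref{eq:D}, there is a constant $a$ such that $hu-u'$ equals the bounded function $J=a+(\Nn u)\ind_{x>0}-F$. Solving this first order equation, we find a constant $b$ such that
\[
u(x)=b\,e^{\Hh(x)}+e^{\Hh(x)}\int_x^\infty e^{-\Hh(y)}J(y)\,dy.
\]
The last term is bounded by $\|J\|_\infty m$. It is thus integrable on $\R^+$, whereas $e^{\Hh}$ is not, and so $b=0$.

Consequently $u(x)/m(x)$ is the mean value of $J$ on $(x,\infty)$ for the measure $e^{-\Hh}dy$. This measure has infinite mass at $-\infty$, hence $u/m\to J(-\infty)=a$ as $x\to-\infty$. Since $u$ is integrable at $-\infty$ and $m$ is not, we have $a=0$. As $x\to+\infty$, the mean value tends to $J(+\infty)=\Nn u$, which proves \eqref{eq:flux}.

The bound on $\Nn u$ follows from \eqref{eq:D} with one fixed $\psi$ such that $\psi(0)=1$. The other two follow from $|u|\leq\|J\|_\infty m$, $u'=hu-J$ and \eqref{eq:m}.
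\end{proof}

\begin{lemma}[Truncated entropy inequality]\label{lem:entropy}
Let $u\in D$, $w=u/u_\infty$ and $z=\min(w_+,1)$. Then
\begin{equation}\label{eq:entropy}
\int_\R z\,Au\,dx\leq-\int_\R(z')^2u_\infty\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Let $c=\Nn u/N_\infty$, so that $w(x)\to c$ as $x\to+\infty$. By \eqref{eq:uinfty} we have $hu-u'=N_\infty w\ind_{x>0}-u_\infty w'$, and \eqref{eq:flux} becomes
\[
F=u_\infty w'-N_\infty(w-c)\ind_{x>0}.
\]
The function $z$ is locally Lipschitz, with $z'=w'\ind_{0<w<1}$ a.e. Hence $z'w'=(z')^2$ and $z'w=z'z$. Since $Au=F'$, an integration by parts gives
\[
\int_{-R}^Rz\,Au\,dx=\big[zF\big]_{-R}^R-\int_{-R}^R(z')^2u_\infty\,dx+\frac{N_\infty}2\Big((z(R)-c)^2-(z(0)-c)^2\Big).
\]
Let $R\to\infty$. The first term on the right vanishes in the limit. The last one has a non-positive limit, because $z(0)\in[0,1]$ and $z(R)$ tends to the point of $[0,1]$ which is closest to $c$.
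\end{proof}

\subsection{Proof of existence}

We use the Hille-Yosida theorem in the following form \cite[Chapter 1, Theorems 2.4, 3.1 and 8.3]{Pazy}. Let $A$ be a linear operator with dense domain $D$ in a Banach space $X$. Assume that, for all $\mu>0$, the map $\mu-A:D\to X$ is bijective and its inverse has norm at most $1/\mu$. Then $S(t)f=\lim_{k\to\infty}(1-\frac tkA)^{-k}f$ defines a strongly continuous semigroup of contractions. For $f\in D$, the map $t\mapsto S(t)f$ takes its values in $D$ and is of class $\Cc^1$ in $X$, with derivative $AS(t)f$. For every $f\in X$,
\begin{equation}\label{eq:int}
\int_0^TS(t)f\,dt\in D\qquad\text{and}\qquad A\int_0^TS(t)f\,dt=S(T)f-f.
\end{equation}

\begin{prop}[The semigroup]\label{prop:S}
For $\mu>0$ and $u\in D$, we have
\begin{equation}\label{eq:diss}
\mu\|u\|_1\leq\|\mu u-Au\|_1.
\end{equation}
The operator $A$ generates a strongly continuous semigroup of contractions $S(t)$ on $L^1(\R)$, which preserves positivity and mass, and $S(t)u_\infty=u_\infty$.
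\end{prop}

\begin{proof}
\emph{Step 1. Dissipativity.} We apply \eqref{eq:entropy} to $ku$, divide by $k$ and let $k\to\infty$. This gives $\int_{u>0}Au\,dx\leq0$, and therefore
\[
\mu\int_\R u_+\,dx\leq\int_{u>0}(\mu u-Au)\,dx\leq\int_\R(\mu u-Au)_+\,dx.
\]
Adding the same inequality for $-u$ gives \eqref{eq:diss}. We also see that $\mu u-Au\leq0$ implies $u\leq0$.

\medskip\noindent\emph{Step 2. Surjectivity.} The bound on $\Nn u$ in \eqref{eq:graph} allows us to pass to the limit in \eqref{eq:D}, so $A$ is closed. By \eqref{eq:diss}, the range of $\mu-A$ is then closed. To see that it is dense, let $\phi\in L^\infty(\R)$ be orthogonal to it. Using only $\test(\R)\subset D$ and $u_\infty\in D$, we obtain
\[
(\phi'+h\phi)'=(\mu+h')\phi\quad\text{in distributions},\qquad\int_\R\phi\,u_\infty\,dx=0.
\]
By the first relation, $\phi$ is a $\Cc^2$ solution of $L\phi=\mu\phi$. By the second, $\phi(a)=0$ for some $a\in\R$. The function $g=e^{\Hh}\phi\phi'$ satisfies
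\[
g(a)=0,\qquad g'=e^{\Hh}\big((\phi')^2+\mu\phi^2\big)\geq0.
\]
If $g(b)<0$ for some $b<a$, then $(\phi^2)'\leq2g(b)e^{-\Hh}$ on $(-\infty,b)$. This is impossible since $\phi$ is bounded and $e^{-\Hh}$ is not integrable at $-\infty$. Hence $g$, and with it $\phi$, vanishes on $(-\infty,a)$. By uniqueness for the linear differential equation $L\phi=\mu\phi$, we conclude that $\phi=0$. Thus $\mu-A$ is onto.

\medskip\noindent\emph{Step 3. Conclusion.} The Hille-Yosida theorem applies. The semigroup is positive because $(\mu-A)^{-1}$ is positive by Step~1. It preserves mass by \eqref{eq:int}, since the elements of the range of $A$ have zero integral. It fixes $u_\infty$ because $Au_\infty=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:wp}, existence and estimates]
Set $u(t)=S(t)u_0$. Continuity, contraction and mass conservation are given by Proposition~\ref{prop:S}.

\medskip\noindent\emph{Step 1. Time integrals.} For $f\in L^1(\R)$, the function $U=\int_0^TS(t)f\,dt$ belongs to $D$ and, by \eqref{eq:int}, $\|U\|_1+\|AU\|_1\leq(T+2)\|f\|_1$. Therefore \eqref{eq:graph} gives
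\begin{equation}\label{eq:U}
|\Nn U|+\|U/m\|_\infty+\|U'\|_\infty\leq C(1+T)\|f\|_1.
\end{equation}
Recall that $m$ and $hm$ are bounded. The choice $f=u_0$ gives the bound on $U_T$ in \eqref{eq:bounds}. Since $|u(t)|\leq S(t)|u_0|$, the choice $f=|u_0|$ gives the bound on $\int_0^T|hu(t)|\,dt$.

\medskip\noindent\emph{Step 2. The activity.} Assume first that $u_0\in D$ and set $N(t)=\Nn u(t)$. By \eqref{eq:graph}, $N$ is continuous and $\Nn$ commutes with time integrals of $u$. The equation $\partial_tu=Au$ and \eqref{eq:D} give \eqref{eq:weak}. For $s<t$, the two functions $\int_s^tS(\tau)(|u_0|\pm u_0)\,d\tau$ are non-negative elements of $D$. Hence Lemma~\ref{lem:flux} gives
\[
\Big|\int_s^tN(\tau)\,d\tau\Big|\leq\Nn\int_s^tS(\tau)|u_0|\,d\tau.
\]
Summing over a partition of $[0,T]$, taking the supremum over partitions and using \eqref{eq:U}, we find
\[
\int_0^T|N(t)|\,dt\leq\Nn\int_0^TS(t)|u_0|\,dt\leq C(1+T)\|u_0\|_1.
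\]
The linear map $u_0\mapsto N$ thus extends continuously from $D$ to $L^1(\R)$, with values in $L^1_{loc}(\R^+)$. Both this bound and \eqref{eq:weak} pass to the limit.
\end{proof}

\section{Uniqueness of the weak solution}\label{sec:unique}

Because the domain $D$ is maximal, uniqueness follows from \eqref{eq:diss}.

\begin{proof}[Proof of Theorem~\ref{th:wp}, uniqueness]
Let $(u,N)$ be a weak solution with $u_0=0$. For $\mu>0$, set
\[
v=\int_0^\infty e^{-\mu t}u(t)\,dt\in L^1(\R).
\]
Mass conservation gives $\int_\R v\,dx=0$. Let $\psi\in\test(\R)$ with $\psi(0)=0$, and let $\theta\in\test(\R^+)$ with $\theta(0)=1$. For $\varphi=\theta(t/k)e^{-\mu t}\psi(x)$, the right hand side of \eqref{eq:weak} vanishes. Letting $k\to\infty$, we obtain $\int_\R v\,(\mu\psi-L\psi)\,dx=0$.

A linear form on $\test(\R)$ which vanishes on the kernel of $\delta_0$ is a multiple of $\delta_0$. Hence \eqref{eq:D} holds for $v$, with $f=\mu v$ and some $n\in\R$. In other words $v\in D$ and $Av=\mu v$, so that $v=0$ by \eqref{eq:diss}. This is true for all $\mu>0$, and $u=0$ by injectivity of the Laplace transform. Then \eqref{eq:weak} gives $N=0$.
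\end{proof}

\section{Long time convergence using the truncated entropy}\label{sec:long}

We first control the mass near $-\infty$. Then we show that convergence holds in $L^1$, uniformly on bounded sets of $E$. The exponential rate follows from these two facts and the semigroup property.

\subsection{Confinement at $-\infty$}

The following estimate is that of \cite[Lemma 5.3]{PRS}.

\begin{lemma}[Lyapunov estimate]\label{lem:lyap}
There is $K>0$ such that, for all $f\in E$ and $t\geq0$,
\begin{equation}\label{eq:lyap}
\|S(t)f\|_E\leq e^{-t}\|f\|_E+K\|f\|_1\leq(1+K)\|f\|_E.
\end{equation}
\end{lemma}

\begin{proof}
By $|S(t)f|\leq S(t)|f|$, density and Fatou's lemma, we may assume that $0\leq f\in\test(\R)$. Then $f$ is bounded by a multiple of $u_\infty$, and $u(t)=S(t)f\geq0$ is bounded by the same multiple. In particular $u$ has Gaussian decay at $-\infty$, uniformly in $t$.

Let $W$ be a smooth function with $0\leq W\leq(-x)_+$ and $W(x)=-x$ for $x\leq-1$. The function $LW+W$ vanishes on $\R^+$ and equals $-h_0$ near $-\infty$, so it is bounded. Thanks to the Gaussian decay, a cut-off at $-\infty$ shows that $W$ can be used as a test function in space in \eqref{eq:weak}. As $W(0)=0$, we get
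\[
\frac d{dt}\int_\R Wu\,dx=\int_\R u\,LW\,dx\leq-\int_\R Wu\,dx+C\|f\|_1.
\]
We conclude with Gronwall's lemma and $W\leq1+(-x)_+\leq W+2$.
\end{proof}

\subsection{Uniform convergence in $L^1$}

\begin{prop}\label{prop:unif}
There is a function $\eps(T)$, which tends to $0$ as $T\to\infty$, such that for all $T\geq1$ and $f\in E$,
\begin{equation}\label{eq:unif}
\Big\|S(T)f-u_\infty\int_\R f\,dx\Big\|_1\leq\eps(T)\|f\|_E.
\end{equation}
\end{prop}

\begin{proof}
Splitting $f$ into its positive and negative parts, and using density and homogeneity, we may assume that $f\in\test(\R)$ is a probability density. Then $u(t)=S(t)f$ is a probability density which belongs to $D$. We set $w=u/u_\infty$, $z=\min(w,1)$ and
\[
d(t)=\frac12\|u(t)-u_\infty\|_1=\int_\R(1-z)\,u_\infty\,dx,\qquad\Ee(t)=\frac12\int_\R(1-z)^2u_\infty\,dx\in\Big[0,\frac12\Big].
\]
The two expressions of $d$ agree because $u(t)$ and $u_\infty$ have the same mass. By contraction, $d$ is non-increasing.

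\medskip\noindent\emph{Step 1. Entropy dissipation.} The function $s\mapsto\frac12(1-s)_+^2$ has a bounded continuous derivative on $\R^+$, and $u\in\Cc^1(\R^+;L^1(\R))$. Hence $\Ee$ is of class $\Cc^1$. Using $\int_\R Au\,dx=0$ and Lemma~\ref{lem:entropy}, we have
\[
\Ee'(t)=\int_\R(z-1)\,Au\,dx\leq-\int_\R(\partial_xz)^2u_\infty\,dx.
\]

\noindent\emph{Step 2. An estimate at fixed time.} Let $R>0$ and let $r(t)=\int_{|x|>R}u(t)\,dx$. Since $\int_{-R}^Rw\,u_\infty\,dx=1-r(t)$ and $u_\infty$ has mass one, there is a point of $[-R,R]$ where $w\geq1-r(t)$. At this point $1-z\leq r(t)$. By the Cauchy-Schwarz inequality and Step~1, it follows that
\[
1-z(t,x)\leq r(t)+C_R\sqrt{-\Ee'(t)}\quad\text{for }|x|\leq R,\qquad C_R=\Big(\int_{-R}^R\frac{dx}{u_\infty}\Big)^{1/2}.
\]
For $|x|>R$ we simply use $1-z\leq1$. Integrating against $u_\infty$, we obtain
\begin{equation}\label{eq:fixed}
d(t)\leq\int_{|x|>R}u_\infty\,dx+r(t)+C_R\sqrt{-\Ee'(t)}.
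\end{equation}

\noindent\emph{Step 3. Average in time.} Let $T\geq1$. We estimate the mass on $x<-R$ by \eqref{eq:lyap}, and the mass on $x>R$ by \eqref{eq:U}. This gives
\[
\frac1T\int_0^Tr(t)\,dt\leq\frac{1+K}R\|f\|_E+C\int_R^\infty m\,dx.
\]
Moreover $\frac1T\int_0^T\sqrt{-\Ee'(t)}\,dt\leq\sqrt{\Ee(0)/T}\leq1/\sqrt{2T}$. We average \eqref{eq:fixed} over $[0,T]$, and use that $d$ is non-increasing and that $\|f\|_E\geq1$. We obtain \eqref{eq:unif} with
\[
\eps(T)=2\inf_{R>0}\bigg\{\int_{|x|>R}u_\infty\,dx+\frac{1+K}R+C\int_R^\infty m\,dx+\frac{C_R}{\sqrt{2T}}\bigg\}.
\]
Choosing first $R$ large and then $T$ large shows that $\eps(T)\to0$.
\end{proof}

\subsection{Exponential convergence}

\begin{proof}[Proof of Theorem~\ref{th:conv}]
Fix $T\geq1$ such that $(1+K)e^{-T}+K\eps(T)\leq\frac12$. For $f\in E$ with zero integral, \eqref{eq:lyap} and \eqref{eq:unif} give
\[
\|S(2T)f\|_E\leq e^{-T}\|S(T)f\|_E+K\|S(T)f\|_1\leq\frac12\|f\|_E.
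\]
Since $S(2T)f$ also has zero integral, we may iterate. Using \eqref{eq:lyap} on the remaining time interval, of length less than $2T$, we find
\[
\forall t\geq0,\qquad\|S(t)f\|_E\leq Me^{-\lambda t}\|f\|_E,\qquad M=2(1+K),\quad\lambda=\frac{\log2}{2T}.
\]
If $u_0\in E$, the theorem is the case $f=u_0-u_\infty$. Otherwise its right hand side is infinite.
\end{proof}

\section{Conclusion}

The two main theorems of \cite{PRS} follow from the flux formula \eqref{eq:flux} and the entropy inequality \eqref{eq:entropy}, together with the usual confinement estimate at $-\infty$. The behavior of $h$ at $+\infty$ enters only through \eqref{eq:m}, which explains why no growth condition on $h'$ is needed. We have not used, and do not reprove, the finer regularity results and the entropy equality of \cite[Section 4]{PRS}.

The argument uses linearity and the time-independence of the drift. It does not directly cover the connected networks studied in \cite{PRS2}.

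\end{document}
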